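# Uniqueness for a 3-d phaseless inverse scattering problem at a single energy for the Schrödinger equation with a polyhedral potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a compactly supported potential in the 3-d Schrödinger equation from the differential cross section at one energy. No reference scatterer and no superposition of incident waves is used. The potential is piecewise smooth on a polyhedral mesh near the edges of its convex hull and is an arbitrary bounded function elsewhere. It may be large and absorbing. We prove that such a potential is determined within this class, up to a translation, at every energy outside a discrete set. For convex polyhedra in general position no energy is exceptional. The reason is that the exact scattering amplitude is an irreducible entire function, even when its Born approximation factors.

**AMS classification codes:** 35R30, 81U40, 32A60.

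## 1 Introduction

Chapter 10 of the book of Chadan and Sabatier [6] asks whether the differential cross section at a fixed energy determines the scattering amplitude, and hence the potential. A translation of the potential does not change the cross section. We show that for potentials with polyhedral support there is no other ambiguity, except possibly at a discrete set of energies. The class contains every piecewise constant potential on a rectangular grid. For potentials supported in a tetrahedron, smooth near its edges and nonzero at its vertices, the conclusion holds at all energies, with no condition in the interior other than boundedness and the sign of the absorption. We know of no published uniqueness theorem for these data that is free of both symmetry and smallness assumptions.

The cross section is the quantity recorded in a scattering experiment, whereas the fixed energy uniqueness theorem of Novikov [20] and Nachman [17] needs the phase as well. The classical way to look for the phase is through unitarity. For rotationally invariant amplitudes it gives uniqueness under a smallness condition, see Newton [18] and Martin [16]. Crichton [8] showed that it can fail otherwise, and Itzykson and Martin [12] studied the ambiguity for entire amplitudes.

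Rigorous results for general potentials use richer data. Klibanov [14] proved uniqueness from near field intensities on an interval of frequencies. Klibanov and Romanov [15], whose paper is our starting point, reconstructed a nonnegative potential from the high frequency limit of the modulus of the scattered field of point sources. Novikov [21] added known background scatterers, and in [22] he used the interference of the scattered wave with the incident one.

The closest results at one energy are those of Xu, Zhang and Zhang [27], Zhang and Guo [28] and Nicoleau [19]. In [27] and [28] the incident field is a superposition of two waves, so that relative phases are present in the data, and [28] also uses a reference ball. In [19] the data are cross sections, but the potential is radial and monotone and a semiclassical limit is taken. Our data come from single plane waves at one finite wave number.

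We borrow several ideas. The link between irreducibility and phase retrieval is classical for the Fourier transform, see Barakat and Newsam [1]. Fiddy, Brames and Dainty [11] forced irreducibility by adding a reference point to the object. In our proof a similar role is played by the incident wave arriving at a vertex. Laplace transforms over tangent cones come from the theory of corner scattering of Blåsten, Päivärinta and Sylvester [3], see also [10, 23]. The Born approximation of our problem for homogeneous convex polyhedra was solved by Bianchi [2].

Section 2 contains the statements. In section 3 we deduce them from two lemmas on irreducibility. These lemmas are proved in sections 4 and 5.

## 2 The Main Result

All potentials below satisfy
$$q\in L^\infty(\mathbb R^3),\qquad \operatorname{supp}q\ \text{is compact},\qquad \operatorname{Im}q\le 0. \tag{2.1}$$
For $k>0$ and $\omega\in S^2$ the forward problem is
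$$\Delta\psi+k^2\psi-q\psi=0\ \text{ in }\mathbb R^3,\qquad \psi-e^{ik\omega\cdot x}\ \text{is outgoing}. \tag{2.2}$$
It is uniquely solvable [7]. The scattering amplitude $f$ is defined by
$$\psi(r\theta)=e^{ikr\omega\cdot\theta}+f(\theta,\omega)\,\frac{e^{ikr}}r+o(1/r),\qquad r\to\infty,\quad \theta\in S^2. \tag{2.3}$$

**Phaseless Inverse Scattering Problem.** *For one number $k>0$ the function $|f(\theta,\omega)|$ is given on a nonempty open subset of $S^2\times S^2$. Find $q$ up to a translation.*

We call a point $v$ a *corner* of $q$ if the following two conditions hold.

1. There are $\nu\in\mathbb R^3$ and $c>0$ such that $\nu\cdot(x-v)\le -c|x-v|$ on $\operatorname{supp}q$. The open cone of all such $\nu$ is denoted by $\Gamma_v$.
2. Near $v$ we have $q=q_v\,1_{v+C_v}$. Here $q_v$ is continuous, $q(v):=q_v(v)\ne0$, and $C_v$ is the cone over a simple polygon lying in a plane that misses the origin.

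We call $q$ *polyhedral* if the convex hull $K$ of its support is a convex polyhedron, every vertex of $K$ is a corner of $q$, and
$$q=q_*+\sum_T q_T\,1_T . \tag{2.4}$$
In (2.4) the sum runs over finitely many tetrahedra $T\subset K$, each $q_T\in C^1(\mathbb R^3)$, and $q_*\in L^\infty$ vanishes near the edges of $K$.

**Remark 1.** The support need not be convex or connected. Every nonzero potential (2.1) that is constant on the cells of a rectangular grid is polyhedral. Indeed, a vertex of $K$ belongs to only one cell on which $q\neq0$.

**Theorem 1.** *For every polyhedral potential $q$ there is a set $E(q)\subset(0,\infty)$ without finite accumulation points which has the following property. Let $k\notin E(q)$. Let $\tilde q$ be any potential (2.1) such that, at this one $k$, we have $|\tilde f|=|f|$ on a nonempty open subset of $S^2\times S^2$. Then:*

*(a) After a translation of $\tilde q$, either $\tilde f=\lambda f$ or $\tilde f=\lambda\bar f$, with a constant $|\lambda|=1$.*

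*(b) If $q$ and $\tilde q$ are real, then after this translation $\tilde f=f$ or $\tilde f=-\bar f$.*

*(c) If $\tilde q$ has at least one corner, or if $q\ge0$ and $\tilde q\ge0$, then $\tilde q$ is a translate of $q$.*

The set $E(q)$ does not depend on $\tilde q$. The next theorem gives cases in which it is finite or empty.

**Theorem 2.** *(a) Let $q$ be polyhedral, and assume that no vertex of a tetrahedron in (2.4) is an interior point of an edge of $K$. Then $E(q)$ is finite. It is empty if, in addition,*
$$\sup_x\int\frac{|q(y)|}{|x-y|}\,dy<\pi. \tag{2.5}$$

*(b) Let $K$ be a convex polyhedron with triangular faces, no two of which are parallel. Let $q$ satisfy (2.1) and vanish outside $K$. Assume that $q=q_01_K$ near the edges of $K$, where $q_0\in C^\infty(\mathbb R^3)$ does not vanish at the vertices. Then $E(q)$ is empty.*

**Remark 2.** These statements fail in the Born approximation. The eight potentials $\varepsilon e^{\pm x_1\pm x_2\pm x_3}$ on the cube $[-1,1]^3$ have the same Fourier modulus. For small $\varepsilon>0$ their cross sections are pairwise different at every energy, by Theorem 2(a). Theorem 2(b) applies to $q_*+\varepsilon1_K$, where $q_*$ is any potential (2.1), $\varepsilon>0$, and $K$ is a tetrahedron containing $\operatorname{supp}q_*$ in its interior. Neither $K$ nor $\varepsilon$ has to be known.

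**Remark 3.** We do not settle the problem for all compactly supported potentials, and smooth ones in particular are not covered. We do not exclude the alternative $\tilde f=-\bar f$ when $\tilde q$ has no corner and no sign is prescribed. We do not know whether $E(q)$ can be nonempty.

## 3 Proofs of Theorems 1 and 2

In subsection 3.1 we continue the amplitude to complex directions and state Lemmas 2 and 3 on its irreducibility. Their proofs are long and are postponed. In subsections 3.2 and 3.3 we derive Theorem 1.

### 3.1 The amplitude as an entire function

Let $G(x,y)$ be the outgoing Green's function of $-\Delta+q-k^2$, and let $G_0(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$. Then $G$ is symmetric, $G-G_0$ is continuous, and $G(x,\cdot)$ is $C^1$ away from $x$. Put
$$Q=\{\xi\in\mathbb C^3:\xi\cdot\xi=-k^2\},\qquad \mathcal N=\{\zeta\in\mathbb C^3:\zeta\cdot\zeta=0\}.$$
For $\xi,\eta\in Q$ define
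$$u(x,\eta)=e^{\eta\cdot x}-\int G(x,y)q(y)e^{\eta\cdot y}dy, \tag{3.1}$$
$$a(\xi,\eta)=\int q(x)e^{\xi\cdot x}u(x,\eta)dx=\int q\,e^{(\xi+\eta)\cdot x}dx-\iint q(x)G(x,y)q(y)e^{\xi\cdot x+\eta\cdot y}dxdy. \tag{3.2}$$
The function $a$ is holomorphic on $Q\times Q$, symmetric, and bounded by $Ce^{C(|\xi|+|\eta|)}$. Also,
$$f(\theta,\omega)=-\frac1{4\pi}\,a(-ik\theta,ik\omega).$$
Translating $q$ by $x_0$ multiplies $a$ by $e^{(\xi+\eta)\cdot x_0}$.

For a corner $v$ and $\operatorname{Re}\zeta\in\Gamma_v$ set
$$c_v(\zeta)=q(v)\int_{C_v}e^{\zeta\cdot x}dx,\qquad m_v(\zeta)=\int_{C_v}\frac{e^{\zeta\cdot x}}{4\pi|x|}dx.$$

**Lemma 1.** *Let $\zeta,\zeta'\in\mathcal N$ have real parts in $\Gamma_v$. Let $r\to\infty$, $\xi/r\to\zeta$ and $\eta/r\to\zeta'$, where $\xi,\eta\in Q$. Then*
$$r^3e^{-\xi\cdot v}a(\xi,\eta_0)\to c_v(\zeta)\,u(v,\eta_0)\quad\text{locally uniformly in }\eta_0\in Q, \tag{3.3}$$
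$$r^3e^{-(\xi+\eta)\cdot v}a(\xi,\eta)\to c_v(\zeta+\zeta'), \tag{3.4}$$
$$r^2\big(1-e^{-\xi\cdot v}u(v,\xi)\big)\to q(v)\,m_v(\zeta). \tag{3.5}$$
*The function $c_v$ is rational and is nonzero on a dense subset of $\mathcal N$. For each $\nu\in\Gamma_v$ there is $\zeta\in\mathcal N$ with $\operatorname{Re}\zeta=\nu$ and $m_v(\zeta)\ne0$.*

**Proof.** Substitute $x=v+X/r$ and use dominated convergence. In (3.4) the double integral of (3.2) contributes $O(r^{-2})$.

Triangulate the polygon that defines $C_v$, using only its vertices. The integral of $e^{\zeta\cdot x}$ over the cone spanned by $p_1,p_2,p_3$ is
$$\frac{|\det(p_1,p_2,p_3)|}{(-\zeta\cdot p_1)(-\zeta\cdot p_2)(-\zeta\cdot p_3)}. \tag{3.6}$$
Hence $c_v$ is rational. Direct the $x_3$-axis through a vertex of the polygon with interior angle less than $\pi$. The vertices joined to it in the triangulation have polar angles $\phi_0<\dots<\phi_n<\phi_0+\pi$ in the $(x_1,x_2)$-plane. By (3.6), the value of $-\zeta_3c_v(\zeta)/q(v)$ at $(1,i,0)$ is
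$$\sum_j \sin(\phi_{j+1}-\phi_j)e^{-i(\phi_j+\phi_{j+1})}=\frac{e^{-2i\phi_0}-e^{-2i\phi_n}}{2i}\ne0 .$$
Since $\mathcal N$ is irreducible, the assertion on $c_v$ follows.

Finally, let $|\nu|=1$ and $\zeta=\nu+i\mu$, where $\mu\perp\nu$ and $|\mu|=1$. Then $4\pi m_v(\zeta)=\int_{C_v\cap S^2}(\zeta\cdot\omega)^{-2}d\omega$. The mean of this expression over $\mu$ is $\int_{C_v\cap S^2}|\nu\cdot\omega|\,d\omega>0$. $\square$

By a *component* we mean an irreducible component of the hypersurface $\{a=0\}\subset Q\times Q$. We say that $a$ is *irreducible* if there is exactly one component and $a$ vanishes on it to first order. Define
$$E(q)=\{k>0:\ a\text{ is not irreducible}\}.$$

**Lemma 2.** *For a polyhedral potential the set $E(q)$ has no finite accumulation points, and it has the properties stated in Theorem 2(a).*

**Lemma 3.** *Under the conditions of Theorem 2(b) the function $a$ is irreducible for every $k>0$.*

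These lemmas contain Theorem 2. It remains to prove (a), (b) and (c) of Theorem 1 when $a$ is irreducible.

### 3.2 Proof of (a)

Put $a^*(\xi,\eta)=\overline{a(-\bar\xi,-\bar\eta)}$. This holomorphic function equals $\bar a$ on the maximal totally real submanifold $ikS^2\times ikS^2$. Hence the data imply
$$\tilde a\,\tilde a^*=a\,a^*\quad\text{on }Q\times Q.$$
Let $Z$ and $Z^*$ be the divisors of $a$ and $a^*$. Both are irreducible, and the involution $*$ exchanges them. Therefore the divisor of $\tilde a$ is $Z$ or $Z^*$. Since $Q$ is simply connected, $\tilde a=e^\phi a_0$, where $a_0\in\{a,a^*\}$ and $\phi$ is holomorphic and symmetric.

Consider a complex line in $Q\times Q$ on which $a_0\not\equiv0$. On it $e^\phi$ is a zero-free quotient of entire functions of exponential type, so $\phi$ is affine there. By continuity $\phi$ is affine on every line in $Q\times Q$. Use the parametrization
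$$\xi=\frac{ik}{\tau-\sigma}\,(1-\tau\sigma,\ i+i\tau\sigma,\ \tau+\sigma),\qquad \tau\ne\sigma. \tag{3.7}$$
Fixing $\tau$ or $\sigma$ gives a line in $Q$ with the affine parameter $1/(\tau-\sigma)$. So, for fixed $\eta$, the function $(\tau-\sigma)\phi$ is a linear combination of $1,\tau,\sigma,\tau\sigma$. This means that $\phi$ is affine in $\xi$. By symmetry,
$$\phi=\alpha+x_0\cdot(\xi+\eta)+\xi\cdot M\eta.$$
Lines on which both variables move give $\zeta\cdot M\zeta'=0$ for all $\zeta,\zeta'\in\mathcal N$, so $M=0$. Since $|e^\phi|=1$ on $ikS^2\times ikS^2$, the vector $x_0$ is real and $\alpha$ is imaginary. After a translation of $\tilde q$ we obtain
$$\tilde a=\lambda a_0,\qquad |\lambda|=1. \tag{3.8}$$
This is (a). $\square$

### 3.3 Proofs of (b) and (c)

Let both potentials be real, and let $F$ be the operator on $L^2(S^2)$ with kernel $f$. The operator $I+ikF/2\pi$ is unitary. The rank of $F$ is infinite, since otherwise (3.4) would show that the kernel $(t+t')^{-3}$, $t,t'>0$, has finite rank. Thus $F$ has infinitely many distinct eigenvalues. They lie on the circle through $0$ with center $2\pi i/k$, and so do the eigenvalues of $\tilde F$. Two circles with infinitely many common points coincide. Hence $\lambda=1$ if $\tilde f=\lambda f$, and $\lambda=-1$ if $\tilde f=\lambda\bar f$. This proves (b).

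For (c) it suffices to show that $\tilde f=f$, because the amplitude at one energy determines a bounded compactly supported potential [17, 20].

Suppose that $\tilde q$ has a corner $\tilde v$. The function $a^*$ is given by (3.2) with $\overline{q(-x)}$ and $\overline{G(-x,-y)}$ in place of $q$ and $G$. The new kernel has the same singularity $1/(4\pi|x-y|)$, so Lemma 1 applies to $a_0$ in both cases. Let $v,\Gamma_v,C_v,q(v),u$ now refer to $a_0$. The union of the cones $\Gamma_v$ is dense, so one of them meets the cone of $\tilde v$. We take the real parts of $\zeta,\zeta'$ in this intersection and compare the two sides of (3.8).

Formula (3.4) first gives $\tilde v=v$, and then $\tilde c_v(\zeta+\zeta')=\lambda c_v(\zeta+\zeta')$. These sums contain an open subset of $\mathbb C^3$. By the injectivity of the Laplace transform, $\tilde C_v=C_v$ and $\tilde q(v)=\lambda q(v)$. Next, (3.3) gives $\tilde u(v,\cdot)=u(v,\cdot)$, and then (3.5) gives $\tilde q(v)=q(v)$. Hence $\lambda=1$.

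By (2.1) both amplitudes obey the optical inequality
$$\operatorname{Im}f(\omega,\omega)\ge\frac k{4\pi}\int_{S^2}|f(\theta,\omega)|^2d\theta .$$
If $\tilde f=\bar f$, this forces $f\equiv0$, which is false. So $\tilde f=f$.

Suppose now that $q\geq0$ and $\tilde q\ge0$. Let $\eta\to\infty$ along a real ray contained in $Q$, and put $\varphi=\sqrt q\,e^{\eta\cdot x}$. The functions $\varphi/\|\varphi\|_{L^2}$ concentrate near a supporting plane of $\operatorname{supp}q$, so they tend weakly to zero. The kernel $\sqrt q\,G\sqrt q$ defines a compact operator. Hence
$$a(\bar\eta,\eta)=\|\varphi\|^2_{L^2}(1+o(1)).$$
The same argument applies to $a^*$ and to $\tilde a$. Thus both have positive real parts at $(\bar\eta,\eta)$ for large $\eta$, and $\tilde a=-a^*$ is impossible. By (b), $\tilde f=f$. $\square$

## 4 Proof of Lemma 2

We show that the distant zeros of $a$ on a line lie on a single component. Every other component is then algebraic, and algebraic components are excluded separately.

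### 4.1 Asymptotics on a line

Setting $s=ik/(\tau-\sigma)$ in (3.7), we obtain the lines
$$\ell_\tau:\quad \xi=b(\tau)+s\zeta(\tau),\qquad \zeta(\tau)=(1-\tau^2,\ i+i\tau^2,\ 2\tau),\qquad b=-\frac{ik}2\frac{d\zeta}{d\tau}.$$
Together with one line $\ell_\infty$ they partition $Q$. Let $\overline Q$ be the projective closure of $Q$ and let $Q_\infty=\overline Q\setminus Q$. This is a smooth conic, and $(\tau,1/s)$ are local coordinates at its points with $\tau\ne\infty$. For the variable $\eta$ we write $\tau',s',\zeta'$.

The vectors $\operatorname{Re}(s\zeta(\tau))$ fill a plane. Its normal $d$, the unit vector along $\operatorname{Re}\zeta\times\operatorname{Im}\zeta$, runs over the sphere as $\tau$ runs over $\mathbb P^1$. Call $\tau\in\mathbb C$ *regular* if $d$ is parallel to no face of $K$ or of any $T$, and $c_v(\zeta(\tau))\ne0$ for all vertices $v$ of $K$. Regular values form an open dense set that does not depend on $k$.

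For regular $\tau$, project $K$ along $d$. The vertices and edges that are mapped to the boundary of the image form a closed polygon, the *silhouette*. Each silhouette vertex $v$ defines a *sector* $\{s:\operatorname{Re}(s\zeta)\in\Gamma_v\}$. Consecutive sectors are separated by rays, the *walls*, one for each silhouette edge. Every edge of $K$ lies on the silhouette for an open set of $\tau$.

If $s$ lies in a narrow angle around the wall of an edge $e$, and $x'$ is the point of $e$ nearest to $x\in K$, then
$$\operatorname{Re}\,\xi\cdot(x-x')\le -c|s|\,|x-x'|+C. \tag{4.1}$$
We also note that
$$e^{-\eta\cdot v}u(v,\eta)\to1\qquad\text{as }\eta\to\infty,\ \ \operatorname{Re}\eta\in\overline{\Gamma_v}. \tag{4.2}$$
This follows from (3.1) and the Cauchy–Schwarz inequality, since $\|e^{\eta\cdot(x-v)}\|_{L^2(K)}\to0$.

Let $[v,v']$ be a silhouette edge, and let
$$v_j=v+t_j(v'-v),\qquad 0=t_0<\dots<t_J=1,$$
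be the vertices of the tetrahedra that lie on it. Define $c_{v_j}(\zeta)$ as the sum, over the tetrahedra $T$ with vertex $v_j$, of $q_T(v_j)$ times (3.6), where the $p_i$ are the edges of $T$ leaving $v_j$. At $v$ and $v'$ this agrees with the earlier definition. Put $z=\xi\cdot(v'-v)$. We claim that for $\varphi\in C^1(K)$
$$s^3e^{-\xi\cdot v}\int q\varphi\,e^{\xi\cdot x}dx=\sum_{j=0}^Jc_{v_j}(\zeta)\varphi(v_j)e^{t_jz}+o(1)\,(1+|e^z|) \tag{4.3}$$
as $s\to\infty$ between the bisectors of the sectors of $v$ and $v'$. The estimate is locally uniform in $\tau$, and uniform for $\varphi$ in compact subsets of $C^1(K)$.

The contribution of $q_*$ is exponentially small. For one tetrahedron we have
$$\Big|\int_T\varphi\,e^{\xi\cdot x}dx\Big|\le C|s|^{-3}\|\varphi\|_{C^1}\max_T|e^{\xi\cdot x}|. \tag{4.4}$$
Indeed, by regularity $\operatorname{Re}(s\zeta)\cdot x$ is maximal on $T$ at a vertex or along an edge. Near a direction $s/|s|$ of the first kind, take absolute values. Near a direction of the second kind, integrate by parts once along the edge. This gives a factor $O(1/|s|)$, a volume integral, and integrals over the two faces not containing the edge. Each of these integrals is $O(|s|^{-2})\max_T|e^{\xi\cdot x}|$.

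For $\varphi=e^{p\cdot x}$ the integral in (4.4) is given by Brion's formula [4]. It is the sum, over the vertices $x$ of $T$, of $e^{(\xi+p)\cdot x}$ times (3.6) evaluated at $\xi+p$. Exponentials span a dense subspace of $C^1(T)$, so (4.4) yields (4.3).

### 4.2 Strings of zeros

Let $Q_0$ be the set of $\eta\in Q$ such that $u(v,\eta)\ne0$ for all vertices $v$ of $K$. By (4.2) it is the complement of a proper analytic subset, so it is connected. Apply (4.3) with $\varphi=u(\cdot,\eta)$:
$$s^3e^{-\xi\cdot v}a(\xi,\eta)=P(z)+o(1)(1+|e^z|),\qquad P(z)=\sum_jc_{v_j}(\zeta)u(v_j,\eta)e^{t_jz}. \tag{4.5}$$
For $\eta\in Q_0$ the first and last coefficients of $P$ are nonzero. Hence the distant zeros of $a(\cdot,\eta)$ on $\ell_\tau$ lie in half-strips $|\operatorname{Re}z|<M$ along the walls. We call the zeros in one half-strip a *string*. The function $P$ has zeros and is almost periodic in $\operatorname{Im}z$, so every string is infinite.

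Let $U$ be a disc of regular values. We shall use the following fact.

**(S)** *For a given component $Y$ and a given wall, whether $Y$ contains infinitely many points of the string does not depend on $(\tau,\eta)\in U\times Q_0$. If it contains finitely many, they are bounded locally uniformly in $(\tau,\eta)$.*

To see this, fix $(\tau,\eta)$ and a horizontal segment across the strip on which $P\ne0$. By almost periodicity, $|P|\ge c>0$ on a sequence of vertical translates of this segment tending to infinity along the wall. The distant translates cut the half-strip into rectangles. For all nearby $(\tau,\eta)$, the function $a$ has no zeros on their boundaries. So the intersection number of $Y$ with each rectangle is constant in one common neighborhood. Since $U\times Q_0$ is connected, (S) follows.

### 4.3 Two conditions on the energy

Fix a regular $\tau_0$ and put $\zeta=\zeta(\tau_0)$. Consider the following conditions on $k$.

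**(A)** $G(v,y)\ne0$ for any two distinct vertices $v,y$ of $K$.

**(B)** For every silhouette edge $[v,v']$, in either orientation, and every vertex $y\ne v,v'$ of $K$, the function
$$g(z)=\sum_{j=0}^J\frac{c_{v_j}(\zeta)\,G(v_j,y)}{c_v(\zeta)\,G(v,y)}\,e^{t_jz} \tag{4.6}$$
is not the $p$-th power of an entire function for any $p\ge2$.

We show here that these conditions hold outside a discrete set of $k$. The values $G(x,y)$, $x\neq y$, are meromorphic in $k\in\mathbb C$ by the analytic Fredholm theorem [9]. If
$$\int|G_0(x,x')q(x')G_0(x',y)|\,dx'\le\epsilon\,|G_0(x,y)|,\qquad x,y\in K, \tag{4.7}$$
with $\epsilon<1$, then the Born series gives $|G-G_0|\le\frac\epsilon{1-\epsilon}|G_0|$. We have
$$\frac{|x-y|}{|x-x'||x'-y|}\le\frac1{|x-x'|}+\frac1{|x'-y|}. \tag{4.8}$$
For $k=i\kappa$ and $\kappa\to\infty$, the factor $e^{-\kappa(|x-x'|+|x'-y|-|x-y|)}$ tends to zero in $L^2(K)$, uniformly in $x,y\in K$. Hence $G=G_0(1+o(1))$ in this limit, and (A) fails only on a discrete set.

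For (B), drop the points with $c_{v_j}(\zeta)=0$. For very negative $\operatorname{Re}z$ the binomial series gives $g^{1/p}=\sum\beta_te^{tz}$. Here $t$ runs over the finite sums of the $t_j$, and each $\beta_t$ is meromorphic in $k$. Suppose that $g^{1/p}$ is entire. It is bounded in vertical strips, so $\beta_t$ is the mean of $g^{1/p}e^{-tz}$ over any vertical line. Since $g^{1/p}=O(e^{\operatorname{Re}z/p})$ on the right, we get
$$\beta_t=0\quad\text{for all }t>1/p. \tag{4.9}$$
This is a special case of a theorem of Ritt [25]. Conversely, (4.9) makes $g$ a $p$-th power. As $g$ is not constant, only $p\le1/t_1$ can occur.

It remains to check that (4.9) does not hold identically in $k$. The function $\rho(t)=|v+t(v'-v)-y|$ is strictly convex. Hence, for $k=i\kappa$ and $\kappa\to\infty$,
$$g\big(z+\kappa(\rho(t_1)-\rho(0))/t_1\big)\to1+\gamma e^{t_1z},\qquad\gamma\ne0.$$
So $g$ has a simple zero for large $\kappa$. Thus (B) also fails only on a discrete set.

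In the situation of Theorem 2(a) we have $J=1$, so (B) follows from (A). Let $k\to+\infty$. The first Born term of $G-G_0$ tends to zero by the Riemann–Lebesgue lemma. The remainder is $O(1/k)$, because the cut-off resolvent has norm $O(1/k)$ in $L^2$ [9]. So (A) fails for only finitely many $k>0$. Under (2.5), inequality (4.8) gives (4.7) with $\epsilon<1/2$, and (A) holds for all $k>0$.

It is therefore enough to prove that (A) and (B) imply the irreducibility of $a$.

### 4.4 The principal component

We construct a component $Z$, on which $a$ vanishes to first order, with two properties.

**(Z1)** The closure in $\overline Q\times Q$ of any other component omits a point of $Q_\infty\times Q$.

**(Z2)** For some line $\ell_{\tau'}$, the number of isolated points of $Z\cap(\{\xi\}\times\ell_{\tau'})$ is unbounded as $\xi$ varies.

Let $v$ be a vertex of the silhouette of $\tau_0$, with neighbors $v',v''$ on it. There is a third edge $[v,y]$ of $K$. Choose a regular $\tau'$ such that $[v,y]$ is on its silhouette and $\ell_{\tau'}$ meets $Q_0$. On $\ell_{\tau'}$ consider the equation
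$$c_y(\zeta')\,G(v,y)\,s'^{-3}e^{\eta\cdot(y-v)}=e^w. \tag{4.10}$$
Taking logarithms, we find a sequence of solutions $\eta_n(w)$ that tend to infinity in the direction of the wall of $[v,y]$. For large $n$ they are holomorphic and injective on any fixed disc of the $w$-plane, and $|e^{\eta\cdot(y-v)}|\asymp|s'|^3$.

For $x=v$ and for $x\in K\setminus[v,y]$ we have, locally uniformly in $w$,
$$e^{-\eta_n(w)\cdot v}\,u(x,\eta_n(w))\to\delta_{xv}-e^w\frac{G(x,y)}{G(v,y)}. \tag{4.11}$$
Here $\delta_{xv}$ is $1$ for $x=v$ and $0$ otherwise. To prove (4.11), cut off the singularity of $G(x,\cdot)$ in (3.1) and apply (4.3) to the rest. Only the term of the vertex $y$ survives in the limit. If $x\notin[v,y]$, the incident wave and the singular part are exponentially small by (4.1). If $x=v$, cut off within the distance $|y-v|/4$. By (4.1) and the Cauchy–Schwarz inequality, the singular part is then $O(|s'|^{3/4}|s'|^{-1})$.

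For $\xi\in\ell_{\tau_0}$ put
$$\Phi_n(s,w)=\frac{s^3}{c_v(\zeta)}\,e^{-(\xi+\eta_n(w))\cdot v}\,a(\xi,\eta_n(w)).$$
By (4.5) and (4.11), between the bisectors of the sectors of $v$ and $v'$,
$$\Phi_n=1-e^wg(z)+\epsilon_n(s,w)(1+|e^z|),\qquad \lim_{n\to\infty}\ \limsup_{s\to\infty}\ \sup_{|w|\le R}|\epsilon_n|=0 \tag{4.12}$$
for every $R$. The same formula holds on the side of $v''$, with its own variable $z''$ and its own function (4.6).

Choose $M_0$ so that both functions (4.6) differ from $1$ by less than $1/100$ when the real part of the argument is below $-M_0$. For large $n$ and $R_n$ the set
$$\Sigma_n=\{s:\ \operatorname{Re}z<-M_0,\ \operatorname{Re}z''<-M_0,\ |s|>R_n\}$$
is connected. By Rouché's theorem, for $s\in\Sigma_n$ the function $\Phi_n(s,\cdot)$ has exactly one zero in $|w|<1$, and it is simple. These zeros form a connected graph on which $da\ne0$. So the graph lies in a single component $Y_n$, and $a$ vanishes on $Y_n$ to first order.

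Choose $w_n\to i\pi$ with $\eta_n(w_n)\in Q_0$. We claim that, for large $n$, all sufficiently distant zeros of $\Phi_n(\cdot,w_n)$ along the wall of $[v,v']$ lie on $Y_n$ and on no other component.

Suppose not. Then, along a subsequence, there are offending zeros $z_n$, which we may take as distant as we please. By (4.12) and (A), the numbers $\operatorname{Re}z_n$ are bounded. Passing to a further subsequence, assume that they converge and that $g(z+i\operatorname{Im}z_n)\to g_\infty(z)$. After the same shift of $z$, the functions $\Phi_n$ converge locally uniformly on $\mathbb C^2$ to $1-e^wg_\infty(z)$.

The function $g$ is in turn a limit of vertical translates of $g_\infty$. By Hurwitz's theorem and (B), the multiplicities of the zeros of $g_\infty$ have greatest common divisor $1$. The smooth curve
$$e^wg_\infty(z)=1$$
covers $\mathbb C\setminus g_\infty^{-1}(0)$, with sheets indexed by the integers. A loop around a zero shifts the sheets by the multiplicity of that zero. Hence the curve is connected.

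Join the limit of the offending points, by a path on this curve, to a point with $\operatorname{Re}z<-M_0$ and $|w|<1/2$. By the implicit function theorem, for large $n$ there is a nearby path of zeros of $\Phi_n$ along which $\partial_w\Phi_n\ne0$. It leads from the offending point to the graph over $\Sigma_n$. So that point lies on $Y_n$ and on no other component. This contradiction proves the claim. The same proof applies to the wall of $[v,v'']$.

By (S), $Y_n$ is the only component containing infinitely many points of either of the two strings adjacent to $v$. In particular, it does not depend on $n$. Going around the silhouette, we obtain one component $Z$ for all the walls. Property (Z1) follows from (S). Property (Z2) holds because $Z$ contains the graphs over $\Sigma_n$ for all large $n$.

### 4.5 All other components are algebraic

This step uses only (Z1) and (Z2). We need the theorem of Thullen, Remmert and Stein [24]. Let $D$ be an analytic subset of a complex manifold $X$, and let $Y$ be an analytic subset of $X\setminus D$ of pure dimension $p$. Then $\overline Y$ is analytic in $X$ in each of two cases:

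- $\dim D<p$;
- $D$ is irreducible of dimension $p$ and $\overline Y$ omits a point of $D$.

By (Z1), every component other than $Z$ has analytic closure in $\overline Q\times Q$. Let $Z^t$ be the image of $Z$ under $(\xi,\eta)\mapsto(\eta,\xi)$. By symmetry, every component other than $Z^t$ has analytic closure in $Q\times\overline Q$.

The closure of $Z$ in $Q\times\overline Q$ is not analytic. Otherwise its intersection number with the compact curves $\{\xi\}\times\overline{\ell_{\tau'}}$ would be constant, contrary to (Z2). Hence $Z=Z^t$.

Thus the closure of a component $Y\ne Z$ in $\overline Q\times\overline Q$ is analytic outside $Q_\infty\times Q_\infty$. This set has dimension $2$, while $\dim Y=3$. So the closure is analytic everywhere, and $Y$ is algebraic by Chow's theorem.

### 4.6 There are no algebraic components

For regular $\tau$, let $W_\tau\subset Q$ be the common zero set of the functions $u(v,\cdot)$, where $v$ runs over the silhouette vertices. There are only finitely many different sets $W_\tau$. We show that they are discrete.

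The closed cones $\overline{\Gamma_v}$ of the silhouette vertices cover a conic neighborhood of the plane $d^\perp$. By (4.2), $|\operatorname{Re}\eta\cdot d|\ge c|\eta|$ for large $\eta\in W_\tau$. On an irreducible part of $W_\tau$ of positive dimension, the function $\eta\cdot d$ would be proper and nonconstant. It would then take every complex value, including large imaginary ones. This is impossible.

Let $Y$ be an algebraic component, and consider its projection to the variables $(\tau,\tau')$. The image has dimension $1$ or $2$.

If the dimension is $1$, the nonempty fibers are whole products $\ell_\tau\times\ell_{\tau'}$. By symmetry we may assume that $\tau$ is not constant on $Y$, and take it regular. Then (3.3) gives $\ell_{\tau'}\subset W_\tau$, a contradiction.

If the dimension is $2$, the image contains a nonempty Zariski open set. Choose regular $\tau,\tau'$ in it so that:

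- the lines $\ell_\tau,\ell_{\tau'}$ miss all the sets $W$;
- some vertex $v$ is on the silhouette of $\tau$ but not on that of $\tau'$.

The first requirement excludes only countably many values. The second holds on an open set, since $v$ is off the silhouette when $d$ points from $v$ into the interior of $K$.

The fiber over $(\tau,\tau')$ contains an algebraic curve. Take a branch $(s(t),s'(t))$ of it that is meromorphic at $t=\infty$ and unbounded. Suppose that $s'$ has a finite limit, corresponding to $\eta_0\in\ell_{\tau'}$. Along suitable rays in the $t$-plane, $s$ tends to infinity inside any given sector. So (3.3) gives $\eta_0\in W_\tau$, which was excluded. In the same way $s$ cannot have a finite limit.

Hence both variables tend to infinity, and $|s'|\asymp|s|^\alpha$ with $\alpha>0$. Choose a ray on which the limiting direction of $s$ is inside the sector of $v$, and that of $s'$ is inside the sector of some vertex $y$. Then $y\ne v$. After multiplication by $e^{-\xi\cdot v-\eta\cdot y}$, the single integral on the right of (3.2) is exponentially small, and the double integral concentrates at $(v,y)$. We obtain
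$$s^3s'^3e^{-\xi\cdot v-\eta\cdot y}a(\xi,\eta)\to-c_v(\zeta)\,c_y(\zeta')\,G(v,y).$$
By (A) the limit is nonzero, whereas $a=0$ on $Y$. So $Z$ is the only component. $\square$

## 5 Proof of Lemma 3

Triangulating $K$ with its own vertices, we see that $q$ is polyhedral, with $J=1$ on every edge. Subsections 4.1, 4.2 and 4.5 remain valid. Condition (A) may fail, so we replace the arguments of subsections 4.4 and 4.6.

### 5.1 Two integrals over a convex cone

The cones $C_v$ are now convex. We first show that
$$c_v(\zeta)\ne0\qquad\text{for all }\zeta\in\mathcal N\text{ with }\operatorname{Re}\zeta\in\Gamma_v. \tag{5.1}$$
After scaling and an orthogonal change of variables, $\zeta\cdot x=-x_1-ix_2$. Let $\Theta(t)$ be the length of $C_v\cap\{x_1=1,\ x_2=t\}$. This function is concave on its support $[t_-,t_+]$, and
$$c_v(\zeta)=2q(v)\int\Theta(t)(1+it)^{-3}dt.$$
The function $\chi(t)=(t-t_-)(t_+-t)/(1+t^2)$ has the form $-1+\operatorname{Re}\frac{\gamma}{1+it}$. So $c_v(\zeta)=0$ would imply $\int\Theta\chi''dt=0$. But
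$$\int_{t_-}^{t_+}\Theta\chi''dt=\Theta\chi'\Big|_{t_-}^{t_+}+\int_{(t_-,t_+)}\chi\,d\Theta'<0,$$
since both terms are nonpositive and vanish together only if $\Theta\equiv0$. This proves (5.1).

Next, let $H\ne0$ be a homogeneous harmonic polynomial of degree $m$. We show that the rational function
$$\widehat H(\zeta)=\int_{C_v}H(x)e^{\zeta\cdot x}dx\quad\text{does not vanish identically on }\mathcal N. \tag{5.2}$$
The proof reduces to the planar computation of [23]. Put an edge of $C_v$ on the positive $x_3$-axis, with the dihedral angle $|\phi|<\alpha/2$, where $0<\alpha<\pi$. In cylindrical coordinates the part of $H$ of lowest degree in $(x_1,x_2)$ is
$$x_3^{m-l}\rho^l(Ae^{il\phi}+Be^{-il\phi}),$$
where we take $B=0$ if $l=0$. Let $\zeta_\epsilon^\pm=(-1,\mp i\sqrt{1+\epsilon^2},-\epsilon)$. Substitute $x_3=t/\epsilon$ and let $\epsilon\downarrow0$. The two limits of $\epsilon^{m-l+1}\widehat H(\zeta^\pm_\epsilon)$ are $(m-l)!\,(l+1)!$ times
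$$A\sin\alpha+B\,\frac{\sin(l+1)\alpha}{l+1}\qquad\text{and}\qquad A\,\frac{\sin(l+1)\alpha}{l+1}+B\sin\alpha .$$
They do not both vanish, because $|\sin(l+1)\alpha|<(l+1)\sin\alpha$ for $l\ge1$. This proves (5.2).

### 5.2 Simple zeros of the field at a vertex

Let $e=[v,y]$ be an edge of $K$. We prove the following statement.

**(V)** *On some line $\ell_{\tau'}$ that meets $Q_0$, the function $u(v,\cdot)$ has infinitely many simple zeros at which $u(y,\cdot)\ne0$.*

The function $G(v,\cdot)$ is a nontrivial solution of the Schrödinger equation in $\mathbb R^3\setminus\{v\}$. Such a solution vanishes to finite order at each point [13], and its leading term is a harmonic polynomial [5]. Thus
$$G(v,y+x)=H(x)+o(|x|^m),$$
where $H\neq0$ is harmonic and homogeneous of degree $m$. Apply (5.2) to $C_y$. Choose a regular $\tau'$ such that $e$ is on its silhouette, $\ell_{\tau'}$ meets $Q_0$, and $\widehat H(\zeta')\ne0$. As in (4.10), define $\eta_n(w)$ by
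$$q(y)\widehat H(\zeta')\,s'^{-3-m}e^{\eta\cdot(y-v)}=e^w .$$
We claim that, locally uniformly in $w$,
$$e^{-\eta_n(w)\cdot v}u(v,\eta_n(w))\to1-e^w. \tag{5.3}$$

Let $\chi$ be a smooth function that vanishes near $v$ and equals $1$ for $|x-v|\geq|y-v|/(m+4)$. As in (4.11), the part of (3.1) containing $1-\chi$ contributes $O(|s'|^{(m+3)/(m+4)-1})$. So we have to show that
$$s'^{\,3+m}\int\chi(x)q(x)G(v,x)e^{\eta\cdot(x-y)}dx\to q(y)\widehat H(\zeta'). \tag{5.4}$$

The exponential in (5.4) is bounded on $K$. Split the integral smoothly into a piece with $|x-y|\lesssim1/|s'|$ and dyadic pieces with $|x-y|\asymp\rho=2^j/|s'|$. Fix a small $\delta>0$. Within the distance $\delta\rho$ of $e$, the set $K$ is a wedge invariant under translations along $e$, and $q=q_01_K$. Difference quotients along $e$ and interior elliptic estimates give there
$$|\partial_e^{\,l}G(v,\cdot)|\le C_l\,\rho^{m-l}.$$
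So in this region we can integrate by parts along $e$ any number of times. Elsewhere we use (4.1). It follows that each dyadic piece is $O\big(\rho^{3+m}(\rho|s'|)^{-L}\big)$ for every $L$.

We may therefore substitute $x=y+X/|s'|$ and pass to the limit piece by piece. The limits are the corresponding pieces for $q(y)H1_{C_y}$, taken in the direction of the wall. Those pieces obey the same bound uniformly as the direction approaches the wall from inside the sector of $y$. Inside the sector their sum is the convergent integral (5.2). By continuity we obtain (5.4), and hence (5.3).

By Hurwitz's theorem, (5.3) gives a simple zero of $u(v,\cdot)$ near $\eta_n(0)$ for each large $n$. At this zero $\operatorname{Re}\eta\in\Gamma_y$, so $u(y,\eta)\ne0$ by (4.2). This proves (V).

### 5.3 The principal component

We first attach a component to each edge $e=[v,y]$. Let $\eta^0$ be a zero from (V). Let $\Delta\subset\ell_{\tau'}$ be a small closed disc around it, on which $u(y,\cdot)\ne0$ and $u(v,\cdot)$ has no other zero.

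Consider large $\xi$ with $\operatorname{Re}\xi$ in a fixed closed convex subcone of $\Gamma_v\cup\{0\}$. By (3.3) and (5.1), the function $a(\xi,\cdot)$ has exactly one zero in $\Delta$, and it is simple. These $\xi$ form a connected set, namely a circle bundle over a truncated cone. So the zeros lie on one component $Z_e$, which does not depend on the subcone.

Let $\tau$ be any regular value with $e$ on its silhouette, and let $z=\xi\cdot(y-v)$. By (4.5), for $\eta\in Q_0$ the distant points of the string of $e$ are simple zeros,
$$z=\log\Big(-\frac{c_v(\zeta)u(v,\eta)}{c_y(\zeta)u(y,\eta)}\Big)+2\pi il+o(1),\qquad l\in\mathbb Z. \tag{5.5}$$
Again by (4.5), the unique zero in $\Delta$ persists for large $s$ from the bisector of the sector of $v$ up to a line $\operatorname{Re}z=-M$. If $\eta\in\Delta\cap Q_0$ is close to $\eta^0$, the points (5.5) have $\operatorname{Re}z<-M$. So they lie on $Z_e$. Moving $\eta$ along paths in $Q_0$, we see that the distant points of the string lie on $Z_e$ for all $\eta\in Q_0$. In particular, $Z_e$ depends only on $e$.

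We now show that all the $Z_e$ coincide. Fix a component $Y$ and a regular $\tau$. Orient each silhouette edge $e=[v,v']$ in the direction of increasing $\arg s$, and put
$$R_\tau(\eta)=\prod_{e:\ Z_e=Y}\frac{u(v',\eta)}{u(v,\eta)}.$$
We claim that $R_\tau$ has winding number zero along every loop $\eta(t)$ in $Q_0$.

Take a large closed contour in the $s$-plane that depends continuously on $t$ and crosses each half-strip midway between two consecutive points (5.5). The function $a$ has no zeros on it. So the number of points of $Y$ inside it, counted with multiplicity, is constant. With the chosen orientation, $\operatorname{Im}z\to-\infty$ along every wall. Hence, at the end of the loop, the crossing of the half-strip of $e$ has moved outward by a signed number of zeros equal to the winding number of $u(v',\cdot)/u(v,\cdot)$. The zeros themselves have returned to the same set. Therefore these winding numbers, summed over the edges with $Z_e=Y$, give zero. This is the claim.

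Let $\mathcal F$ be a face of $K$. No other face is parallel to it, so we can move $d$ across the plane of $\mathcal F$ at a direction parallel to no other face. The silhouette then changes only by the exchange of one edge of $\mathcal F$ for the other two. Suppose that the three edges of $\mathcal F$ do not have the same component. Then some $Y$ is attached to exactly one of them, say $[v,y]$. The quotient of the two functions $R_\tau$ is $(u(y,\cdot)/u(v,\cdot))^{\pm1}$. By (V) it has a nonzero winding number along a small circle around $\eta^0$. This is a contradiction.

So the edges of each face have the same component, and hence all edges do. This step is analogous to the proof that a polytope with triangular faces is Minkowski indecomposable [26].

Call the common component $Z$. The function $a$ vanishes on it to first order. Property (Z1) follows from (S). Property (Z2) holds because each of the infinitely many zeros in (V) leads to the same $Z$. By subsection 4.5, every other component is algebraic.

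### 5.4 There are no algebraic components

Let $Y$ be an algebraic component. Its cone at infinity in $\mathbb C^6$ is a three-dimensional subvariety of $\mathcal N\times\mathcal N$. Pull it back by the finite surjective map
$$\mathbb C^2\to\mathcal N,\qquad(\alpha,\beta)\mapsto(\alpha^2-\beta^2,\ i\alpha^2+i\beta^2,\ 2\alpha\beta),$$
applied in both factors. The result is a three-dimensional cone in $\mathbb C^4$. It meets the diagonal plane outside the origin. Hence $Y$ contains a branch of a curve of the form
$$(\xi,\eta)=t^p\big((\zeta,\zeta)+o(1)\big),\qquad t\to\infty,$$
with an integer $p\ge1$ and $0\ne\zeta\in\mathcal N$.

The plane $\{\operatorname{Re}(\lambda\zeta):\lambda\in\mathbb C\}$ meets one of the open cones $\Gamma_v$. Otherwise every vertex of the projection of $K$ onto this plane would be the image of an edge perpendicular to it. Two consecutive such edges would be parallel sides of one face, which is impossible for a triangle.

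Choose $|\lambda|=1$ with $\operatorname{Re}(\lambda\zeta)\in\Gamma_v$, and let $t^p=\lambda r$ with $r\to\infty$. Since $a=0$ on $Y$, formula (3.4) gives $c_v(2\lambda\zeta)=0$. This contradicts (5.1). So $Z$ is the only component. $\square$
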